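\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}
\allowdisplaybreaks
\let\pa\partial
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[High-friction limit beyond shock formation]{The high-friction limit of multicomponent Euler flows beyond shock formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-friction limit of the one-dimensional Euler equations for fluid mixtures is justified in the presence of shocks. Entropy solutions to the system with $n$ velocities converge strongly, along subsequences, to an entropy solution to the Euler system with one velocity. The data may be large and discontinuous, the time interval is arbitrary, and no regularity of the limit is required. The partial pressures are power laws with a common exponent $\gamma\ge1$ whose sound speeds do not all coincide. The density is assumed to stay bounded and away from vacuum, while no uniform bound on the velocities is needed. The proof rests on two estimates for weak solutions. A second, nonlocal energy freezes the composition along particle paths, and the mismatch of the sound speeds turns the friction into an effective viscosity.
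\end{abstract}

\maketitle

\section{Introduction}

In a mixture of gases, each species moves with its own velocity and exchanges momentum with the others by friction. Since this exchange is fast, the mixture is usually modeled with a single velocity, in particular in the computation of shock waves. The derivation of the single-velocity model has been rigorous only as long as its solution is smooth, which is in general a finite time. The aim of this paper is to justify it after shocks have formed.

We consider the multicomponent Euler equations
\begin{align}
 \pa_t\rho_i+\pa_x(\rho_iv_i)&=0, \label{1.mass}\\
 \pa_t(\rho_iv_i)+\pa_x\big(\rho_iv_i^2+p_i(\rho_i)\big)&=F_i:=-\frac1\eps\sum_{j=1}^nb_{ij}\rho_i\rho_j(v_i-v_j), \label{1.mom}
\end{align}
where $i=1,\ldots,n$, $x\in\R$, and $0<t<T<\infty$. The pressures and the internal energies are
$$
 p_i(\rho_i)=k_i\rho_i^\gamma,\qquad
 h_i(\rho_i)=\begin{cases}k_i\rho_i^\gamma/(\gamma-1)&\mbox{if }\gamma>1,\\ k_i\rho_i\log\rho_i&\mbox{if }\gamma=1,\end{cases}
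$$
with $k_i>0$. The choice $\gamma=1$ is the ideal isothermal mixture that underlies the Maxwell-Stefan equations. The total density, barycentric velocity, relative velocities, and mass fractions are
$$
 \rho=\sum_{i=1}^n\rho_i,\qquad v=\frac1\rho\sum_{i=1}^n\rho_iv_i,\qquad u_i=v_i-v,\qquad Y_i=\frac{\rho_i}{\rho}.
$$
As $\eps\to0$, the velocities align, and the expected limit is the system of $n+1$ conservation laws
\begin{equation}\label{1.lim}
 \pa_t\bar\rho_i+\pa_x(\bar\rho_i\bar v)=0,\qquad
 \pa_t(\bar\rho\bar v)+\pa_x(\bar\rho\bar v^2+\bar p)=0,\qquad \bar p=\sum_{i=1}^np_i(\bar\rho_i),
\end{equation}
where $\bar\rho=\sum_i\bar\rho_i$.

We recall what is known. For smooth solutions, the limit and its Maxwell-Stefan correction were studied in \cite{BGP19,YaYo15}. Huo, J\"ungel, and Tzavaras \cite{HJT19} used the relative energy method, see also \cite{Tza05}, to treat Euler and Euler-Korteweg mixtures in three dimensions. They allow for weak solutions to the relaxation system whose partial densities are bounded from above and below, but the limit has to be a strong solution. The extensions to viscous and heat-conducting mixtures \cite{CiLa22,GeTz23} also compare with a strong solution.

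Relaxation limits in the presence of shocks have been proved for other systems. Chen, Levermore, and Liu \cite{CLL94} applied compensated compactness to $2\times2$ systems relaxing to a scalar law. Limits to systems were obtained for materials with internal variables \cite{Tza99} and for semilinear and kinetic models \cite{BeBo02,Bia06,Ser00}; a two-phase model with one velocity is studied in \cite{Yu26}. The closest to our approach are \cite{Ser00,Tza99}, where a gradient bound of viscous type is extracted from the relaxation mechanism. Two obstacles prevent the use of these methods here. First, system \eqref{1.mass}-\eqref{1.mom} is quasilinear and has shocks of its own, so its solutions have no square integrable gradients. Second, the limit \eqref{1.lim} has at least three equations and lacks the large family of entropies on which compensated compactness relies. We know of no earlier convergence result for \eqref{1.mass}-\eqref{1.mom} with general data in the shock regime.

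Our results hold for entropy solutions whose density satisfies $0<\kappa\le\rho^\eps\le K$ and whose initial composition is, for instance, piecewise Lipschitz continuous. The initial total density and the initial velocities need no regularity. Let $m$ be the Lagrangian mass coordinate. In outline, we prove the following.
\begin{enumerate}[label=\arabic*.]
\item The composition is frozen. Locally, away from the singularities of the initial composition $Y^0$,
$$
 \iint|Y^\eps(m,t)-Y^0(m)|^2\,dmdt\le C\eps;
$$
see Proposition \ref{prop.frozen}. The rate is optimal.
\item If the partial sound speeds do not all coincide, friction acts like a viscosity of size $\eps$. Locally in the same region, for $|h|\le\eps$,
$$
 \iint\big(|\rho^\eps(m+h,t)-\rho^\eps(m,t)|^2+|v^\eps(m+h,t)-v^\eps(m,t)|^2\big)dmdt\le C\eps;
$$
see Proposition \ref{prop.visc}.
\item Along a subsequence, $(\rho_i^\eps,v^\eps)\to(\bar\rho_i,\bar v)$ strongly in $L^2_{\rm loc}(\R\times[0,T])$, and the limit is an entropy solution to \eqref{1.lim}. It may contain shocks of any strength and contact discontinuities. This is our main result, Theorem \ref{thm.main}.
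\end{enumerate}
As in \cite{HJT19}, the density bounds are a hypothesis; we do not derive them from the data. If all $b_{ij}$ are positive, they are needed for the total density only. In contrast to \cite{HJT19}, we work in one dimension, without capillarity, and with an energy inequality for each species.

The idea behind the first result is that the friction force is a Jacobian of the cumulative masses. It can therefore be absorbed into modified velocities, and a suitably weighted energy of these velocities dissipates the deviation of the composition. This resembles the Bresch-Desjardins entropy \cite{BrDe03} and the transported quantity of the one-dimensional Euler alignment system \cite{CCTT16}. Once the composition is frozen, every species has to follow the same acceleration with its own pressure. This is only possible if the pressure gradient is small, which is the mechanism of Shizuta and Kawashima \cite{ShKa85}. We implement it for large weak solutions by means of Riesz transforms. The two estimates reduce the problem to a $2\times2$ system, to which the method of Tartar and DiPerna \cite{DiP83,Tar79} can be adapted.

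Section \ref{sec.formal} contains the formal computations and an explicit shock profile. The uniform estimates are proved in section \ref{sec.est}, and the limit is performed in section \ref{sec.limit}.

\section{Formal asymptotics}\label{sec.formal}

Throughout, we impose the structural hypothesis of \cite{HJT19} in the following equivalent form.
\begin{enumerate}[label=\bf(N)]
\item The matrix $(b_{ij})$ is symmetric and nonnegative, and the graph on $\{1,\ldots,n\}$ with edges $\{i,j\}$, $b_{ij}>0$, is connected.
\end{enumerate}

\subsection{A second energy}

This subsection only serves as a motivation. Consider a smooth periodic solution whose initial mass fractions $Y_i^0$ are constant. Define $M_i$ by $\pa_xM_i=\rho_i$, $\pa_tM_i=-\rho_iv_i$, and $M_i(0,0)=0$. Since $(\pa_t+v_i\pa_x)M_j=\rho_j(v_i-v_j)$, the modified velocity
$$
 w_i=v_i+Z_i,\qquad Z_i=\frac1\eps\sum_{j=1}^nb_{ij}\Big(M_j-\frac{Y_j^0}{Y_i^0}M_i\Big),
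$$
solves the frictionless equation $\rho_i(\pa_t+v_i\pa_x)w_i+\pa_xp_i=0$. Hence the energy built from $w_i$ changes at the rate $\int p_i\pa_xZ_idx$. Set $\sigma_i=k_i(Y_i^0)^{\gamma-1}$ and $\varrho_i=\rho_i/Y_i^0$. Then $p_i=\sigma_iY_i^0\varrho_i^\gamma$, and the weights $1/\sigma_i$ produce a sign:
$$
 \frac d{dt}\sum_{i}\frac1{\sigma_i}\int\Big(\frac12\rho_iw_i^2+h_i(\rho_i)\Big)dx
 +\frac1{2\eps}\int\sum_{i,j}b_{ij}Y_i^0Y_j^0(\varrho_i^\gamma-\varrho_j^\gamma)(\varrho_i-\varrho_j)dx=0.
$$
Thus $\varrho_i-\varrho_j$ is of order $\sqrt\eps$ in $L^2$, and the usual energy gives the same for $v_i-v_j$. If we neglect these differences and subtract two momentum equations, we find that
$$
 (\sigma_i-\sigma_j)\pa_x\rho^\gamma\approx F_i/Y_i^0-F_j/Y_j^0=O(\eps^{-1/2})\quad\mbox{in }L^2.
$$
For $\sigma_i\ne\sigma_j$, this is the gradient bound of a viscous flow. It fails for discontinuous solutions, but we will see that it holds for difference quotients with step $\eps$.

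\subsection{A shock profile}

The following family will show that our hypotheses admit shocks in the limit.

\begin{lemma}\label{lem.profile}
Let $n=2$, $\gamma=1$, $k_1<k_2$, and let $Y_1^0,Y_2^0>0$ be constants with sum one. Let $\sqrt{k_1}<v_+<v_-<\sqrt{k_2}$ satisfy $v_+v_-=a:=k_1Y_1^0+k_2Y_2^0$. Then \eqref{1.mass}-\eqref{1.mom} has a smooth stationary solution $v_i=V_i(x/\eps)$, $\rho_i=Y_i^0/v_i$, where $v_+<V_2<V_1<v_-$ and $V_i\to v_\pm$ exponentially fast at $\pm\infty$.
\end{lemma}

\begin{proof}
The functions $g_i(s)=s+k_i/s$ satisfy $g_1'>0>g_2'$ on $[v_+,v_-]$. The total momentum balance $Y_1^0g_1(V_1)+Y_2^0g_2(V_2)=v_++v_-$ therefore defines an increasing bijection $V_2=H(V_1)$ of this interval. The function $s+a/s-v_+-v_-$ is negative in $(v_+,v_-)$ and has simple zeros at $v_\pm$, so the same holds for $H(s)-s$. The remaining equation,
$g_1'(V_1)V_1'=b_{12}Y_2^0(H(V_1)-V_1)/(V_1H(V_1))$, has the required heteroclinic orbit.
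\end{proof}

\section{Uniform estimates}\label{sec.est}

\subsection{Preparations}

Set $E_i=\frac12\rho_iv_i^2+h_i(\rho_i)$.

\begin{definition}[Entropy solutions]\label{def.sol}
Functions $\rho_i\ge0$ and $v_i$ in $L^\infty(\R\times(0,T))$ form an {\em entropy solution} with data $(\rho_i^{0,\eps},v_i^{0,\eps})$ if \eqref{1.mass}-\eqref{1.mom} hold weakly with these data and, for every $i$,
\begin{equation}\label{3.ei}
 \int_0^T\!\!\int_\R\big(E_i\pa_t\phi+(E_i+p_i)v_i\pa_x\phi+F_iv_i\phi\big)dxdt+\int_\R(E_i\phi)|_{t=0}\,dx\ge0
\end{equation}
for all $0\le\phi\in C_0^\infty(\R\times[0,T))$.
\end{definition}

By density, Lipschitz test functions are admissible. We consider entropy solutions $(\rho_i^\eps,v_i^\eps)$ for $\eps\to0$ and assume that there are constants $K>\kappa>0$, independent of $\eps$, with the following properties.
\begin{enumerate}[label=\bf(A\arabic*)]
\item The data are bounded by $K$ and converge a.e.\ to functions $\rho_i^0\ge\kappa$ and $v_i^0$, and
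$$
 \Big|\int_0^x(\rho_i^{0,\eps}-\rho_i^0)dx'\Big|\le K\eps\quad\mbox{for all }x\in\R.
$$
Moreover, either the solutions are $1$-periodic in $x$, or $\|\rho_i^{0,\eps}-\rho_i^*\|_{L^2(\R)}+\|v_i^{0,\eps}-v^*\|_{L^2(\R)}\le K$ for some fixed smooth functions $\rho_i^*>0$ and $v^*$ that are constant for $x\le-1$ and for $x\ge1$.
\item It holds that $\kappa\le\rho^\eps\le K$. If $b_{ij}=0$ for some $i\ne j$, then also $\rho_l^\eps\ge\kappa$ for all $l$.
\item There is an open set of full measure on which $Y_i^0=\rho_i^0/\sum_j\rho_j^0$ is locally Lipschitz continuous for all $i$, and at no point of which the numbers $\sigma_i=k_i(Y_i^0)^{\gamma-1}$, $i=1,\ldots,n$, are all equal.
\end{enumerate}
The convergence conditions in (A1) are trivial if the data do not depend on $\eps$, and the initial velocities need not be aligned. The last condition in (A3) says that the initial sound speeds $p_i'(\rho_i^0)^{1/2}$ do not all coincide. For $\gamma=1$, it just means that the $k_i$ are not all equal.

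We omit the superscript $\eps$ and take $\eps$ sufficiently small. Constants $C,c_0>0$ may depend on the compact sets and cutoff functions under consideration, but not on $\eps$ or on $\|v_i^\eps\|_{L^\infty}$.

We pass to Lagrangian coordinates \cite{Wag87}. Let $M_i$ be the Lipschitz function with $\pa_xM_i=\rho_i$, $\pa_tM_i=-\rho_iv_i$, $M_i(0,0)=0$, and let $m=\sum_iM_i$. The map $(x,t)\mapsto(m,t)$ is bi-Lipschitz for each $\eps$, and its inverse $x=X(m,t)$ satisfies $\pa_mX=\tau:=1/\rho$ and $\pa_tX=v$. {\em From now on, all functions are expressed in $(m,t)$ unless stated otherwise.} The functions $Y_i^0$ and $\sigma_i$ are expressed in $m=\int_0^x\sum_j\rho_j^0dx'$, and $G\subset\R$ denotes the image of the open set in (A3). It is open and has full measure. We set
\begin{align*}
 &J_i=\rho_iu_i,\qquad D_i=\pa_t+\rho u_i\pa_m,\qquad f_i=\tau F_i,\qquad e_i=\tau E_i,\\
 &y_i=Y_i-Y_i^0,\qquad U=\Big(\sum_iY_iu_i^2\Big)^{1/2}.
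\end{align*}
Then $|J_i|\le CU$, $|\eps f_i|\le C\sqrt{Y_i}\,U$, $p_i\le CY_i$, and
\begin{equation}\label{3.M}
 \pa_mM_i=Y_i,\qquad \pa_tM_i=-J_i,\qquad D_iM_j=\rho Y_j(v_i-v_j).
\end{equation}
A change of variables in Definition \ref{def.sol} gives, for Lipschitz functions $\varphi$ with compact support in $\R\times[0,T)$,
\begin{align}
 \iint Y_iD_i\varphi+\int(Y_i\varphi)|_{t=0}&=0,\label{3.L1}\\
 \iint(Y_iv_iD_i\varphi+p_i\pa_m\varphi+f_i\varphi)+\int(Y_iv_i\varphi)|_{t=0}&=0,\label{3.L2}\\
 \iint(e_iD_i\varphi+p_iv_i\pa_m\varphi+f_iv_i\varphi)+\int(e_i\varphi)|_{t=0}&\ge0\quad\mbox{if }\varphi\ge0.\label{3.L3}
\end{align}
Here and below, $\int$ and $\iint$ refer to $dm$ and $dmdt$. In particular,
\begin{equation}\label{3.tot}
 \pa_t\tau-\pa_mv=0,\qquad\pa_tv+\pa_m\Pi=0,\qquad \Pi:=\sum_i(p_i+J_iu_i).
\end{equation}

\begin{lemma}[Energy estimate]\label{lem.energy}
For every bounded interval $I$,
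$$
 \operatorname*{ess\,sup}_{0<t<T}\int_I(v^2+U^2)dm+\frac1\eps\int_0^T\!\!\int_IU^2dmdt\le C.
$$
\end{lemma}

\begin{proof}
We use Eulerian coordinates. By (N) and (A2),
$$
 {\mathcal D}:=-\sum_iF_iv_i=\frac1{2\eps}\sum_{i,j}b_{ij}\rho_i\rho_j(v_i-v_j)^2\ge\frac{c_0}\eps\,\rho U^2.
$$
In the periodic case, we sum \eqref{3.ei} over $i$ and integrate over one period. Otherwise, let
\begin{align*}
 \E_i&=\tfrac12\rho_i(v_i-v^*)^2+h_i(\rho_i)-h_i(\rho_i^*)-h_i'(\rho_i^*)(\rho_i-\rho_i^*),\\
 {\mathcal Q}&=\sum_i\big(\E_iv_i+(p_i(\rho_i)-p_i(\rho_i^*))(v_i-v^*)\big),
\end{align*}
and $\E=\sum_i\E_i$. We subtract from the sum of \eqref{3.ei} the mass balances multiplied by $h_i'(\rho_i^*)-\frac12(v^*)^2$ and the total momentum balance multiplied by $v^*$. This yields
$$
 \pa_t\E+\pa_x{\mathcal Q}+{\mathcal D}\le C(1+\E)1_{\{|x|\le1\}}.
$$
The solution is bounded for fixed $\eps$, so $|{\mathcal Q}|\le C_\eps\E$. We integrate over trapezoids whose sides move inwards with speed $C_\eps$, apply Gronwall's lemma, and let the base tend to $\R$. Thus $\int\E dx$ and $\iint{\mathcal D}dxdt$ are bounded uniformly. In both cases the claim follows, since $v^2+U^2=\sum_iY_iv_i^2$ and $X(I,t)$ has length at most $|I|/\kappa$.
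\end{proof}

\subsection{Second energy inequality}

The function $M_i^0(m)=\int_0^mY_i^0dm'$ is bi-Lipschitz. We define the {\em label} $N_i$ of species $i$ by $M_i=M_i^0(N_i)$, and
$$
 r_i=\pa_mN_i,\qquad d=\max_i|N_i-m|,\qquad Z_i=\frac1\eps\sum_jb_{ij}\big(M_j-M_j^0(N_i)\big),\qquad w_i=v_i+Z_i.
$$
By \eqref{3.M}, we have $0\le r_i\le C$ and $|\pa_tN_i|\le CU$. Every Lipschitz function of $N_i$ is a Lipschitz function of $M_i$ and is therefore annihilated by $D_i$. Consequently,
\begin{equation}\label{3.DZ}
 Y_iD_iZ_i=-f_i.
\end{equation}
Assumption (A1) implies that $d\le C\eps$ at $t=0$.

\begin{lemma}\label{lem.label}
It holds that $c_0d\le\eps\max_i|Z_i|\le Cd$. For every bounded interval $I$,
$$
 \sup_{0<t<T}\int_Id^2dm\le C\eps,\qquad\sup_{I\times(0,T)}d\le C\eps^{1/3}.
$$
\end{lemma}

\begin{proof}
We have $\eps Z_i=\sum_jb_{ij}\alpha_{ij}(N_j-N_i)$ with $c_0\le\alpha_{ij}\le1$, which gives the upper bound. Let $\ell_j=\max_lN_l-N_j\ge0$. Then $\sum_jb_{ij}\alpha_{ij}\ell_j=\ell_i\sum_jb_{ij}\alpha_{ij}-\eps Z_i$, so $\ell_j\le C(\ell_i+\eps|Z_i|)$ whenever $b_{ij}>0$. Starting at an index with $\ell_i=0$ and using (N), we obtain $\ell_j\le C\eps\max_i|Z_i|$ for all $j$. Since $\sum_iM_i^0(N_i)=m=\sum_iM_i^0(m)$, the point $m$ lies between the smallest and the largest label. This proves the lower bound.

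The $L^2$ estimate follows from $d\le C\eps+C\int_0^tUds$ and Lemma \ref{lem.energy}. It implies the uniform estimate because $d$ is Lipschitz continuous in $m$, uniformly in $\eps$.
\end{proof}

\begin{proposition}[Frozen composition]\label{prop.frozen}
For every compact interval $I\subset G$,
$$
 \int_0^T\!\!\int_I\sum_i\big(y_i^2+(r_i-1)^2\big)dmdt\le C\eps,\qquad\int_0^T\|d(t)\|^2_{L^\infty(I)}dt\le C\eps^{7/6}.
$$
\end{proposition}

\begin{proof}
{\em Step 1: The energy of $w_i$.} We use the test functions $\varphi\ge0$ in \eqref{3.L3}, $Z_i\varphi$ in \eqref{3.L2}, and $\frac12Z_i^2\varphi$ in \eqref{3.L1}, and we add the results. By \eqref{3.DZ}, all terms containing $f_i$ cancel. With $\widetilde e_i=\frac12Y_iw_i^2+\tau h_i(\rho_i)$, we obtain
\begin{equation}\label{3.second}
 \iint\big(\widetilde e_iD_i\varphi+p_iw_i\pa_m\varphi+p_i\varphi\,\pa_mZ_i\big)+\int(\widetilde e_i\varphi)|_{t=0}\ge0.
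\end{equation}
Let $\theta\in C_0^\infty(G)$ satisfy $0\le\theta\le1$ and $\theta=1$ on $I$, and set $\varphi_i=(\theta^2/\sigma_i)(N_i)$. Then $D_i\varphi_i=0$ and $|\pa_m\varphi_i|\le C\theta(N_i)$. By Lemma \ref{lem.label}, wherever $\theta(m)$ or some $\theta(N_i)$ is nonzero, the points $m,N_1,\ldots,N_n$ lie in one component of a fixed compact neighborhood $I'\subset G$ of $\supp\theta$, on which $Y^0$ is Lipschitz continuous. The functions $\tau h_i(\rho_i)$ and $w_i|_{t=0}$ are uniformly bounded. Choosing $\varphi_i$ times a cutoff in time in \eqref{3.second}, we find for a.e.\ $t$ that
\begin{equation}\label{3.Psi}
 \Psi(t):=\frac12\sum_i\int\varphi_iY_iw_i^2\,dm\le C+\int_0^t\!\!\int_{I'}\sum_i\big(C\theta(N_i)Y_i|w_i|+p_i\varphi_i\pa_mZ_i\big).
\end{equation}

{\em Step 2: The sign of the last term.} At the points just described, $Y_i=Y_i^0(N_i)r_i$ and therefore
$$
 p_i\varphi_i=\rho^\gamma\theta(N_i)^2Y_i^0(N_i)r_i^\gamma,\qquad
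 \eps\pa_mZ_i=\sum_jb_{ij}\big(Y_j^0(N_j)r_j-Y_j^0(N_i)r_i\big).
$$
We replace the labels by $m$ in the arguments of $\theta$ and $Y^0$, and we write $\theta=\theta(m)$. Since $\theta(N_i)^2=\theta^2+O(\theta d+d^2)$ and $(b_{ij})$ is symmetric,
$$
 \eps\sum_ip_i\varphi_i\pa_mZ_i\le-\frac{\rho^\gamma\theta^2}2\sum_{i,j}b_{ij}Y_i^0Y_j^0(r_i^\gamma-r_j^\gamma)(r_i-r_j)+C(\theta d+d^2).
$$
Let $r_+$ and $r_-$ be the largest and smallest $r_i$. The identity $\sum_iY_i^0(N_i)r_i=1$ shows that $r_+\ge1/n$ and $|r_i-1|+|y_i|\le C(r_+-r_-+d)$. As the $r_i$ are bounded, $(r_i^\gamma-r_j^\gamma)(r_i-r_j)\ge c_0(r_i^\gamma-r_j^\gamma)^2$. By (N), the double sum is bounded from below by a multiple of $(r_+^\gamma-r_-^\gamma)^2\ge r_+^{2\gamma-2}(r_+-r_-)^2$. Hence
\begin{equation}\label{3.sign}
 \sum_ip_i\varphi_i\pa_mZ_i\le-\frac{c_0}\eps\theta^2\sum_i\big(y_i^2+(r_i-1)^2\big)+\frac C\eps(\theta d+d^2).
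\end{equation}

{\em Step 3: Conclusion.} We use Lemma \ref{lem.label} together with $1\le C(Y_i+|y_i|)$, $\theta\le\theta(N_i)+Cd$, and $|Z_i|\le|w_i|+|v_i|$. For every $\delta>0$,
\begin{equation}\label{3.d1}
 \frac{\theta d}\eps\le C\sum_i\theta|Z_i|\le C\sum_iY_i\big(\theta(N_i)|w_i|+|v_i|\big)+\frac\delta\eps\theta^2|y|^2+\frac{C_\delta}\eps d^2.
\end{equation}
We insert \eqref{3.sign} and \eqref{3.d1}, with small $\delta$, into \eqref{3.Psi}. The integrals of $Y_i|v_i|$ and $d^2/\eps$ are bounded by Lemmas \ref{lem.energy} and \ref{lem.label}, so
$$
 \Psi(t)+\frac{c_0}{2\eps}\int_0^t\!\!\int\theta^2\sum_i\big(y_i^2+(r_i-1)^2\big)\le C+C\int_0^t\Psi ds.
$$
Gronwall's lemma gives the first claim and $\Psi\le C$. Now \eqref{3.d1} shows that $\|d\|_{L^1(I\times(0,T))}\le C\eps$, and with $d\le C\eps^{1/3}$ we get $\|d\|_{L^2(I\times(0,T))}\le C\eps^{2/3}$. Since $|\pa_md|\le\max_i|r_i-1|$, the second claim follows from $\|d\|_{L^\infty(I)}^2\le C\|d\|_{L^2(I)}\|d\|_{H^1(I)}$.
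\end{proof}

\subsection{Effective viscosity}

We set
$$
 P=P(\tau)=\tau^{-\gamma},\qquad a(m)=\sum_iY_i^0\sigma_i,\qquad R=\Pi-aP.
$$
Since $p_i=k_iY_i^\gamma P$, we have
\begin{equation}\label{3.R}
 |p_i-Y_i^0\sigma_iP|\le C|y|,\qquad |R|\le C(|y|+U^2).
\end{equation}
For $h\in\R$, let $\delta_hg=g(m+h,t)-g(m,t)$ and $g^{[h]}=\int_0^1g(m+sh,t)ds$. Then $\delta_hg=h\pa_mg^{[h]}$.

Some error terms below are small in $L^2$ and others only in $L^1$. We measure both with the convex functional
$$
 \Phi(g)=\iint_{\R^2}\big(\sqrt{1+g^2}-1\big),
$$
which is comparable to $\iint\min\{|g|,g^2\}$. It satisfies $\Phi(g+g')\le C(\Phi(g)+\Phi(g'))$ and $\Phi(\delta_hg)+\Phi(g^{[h]})\le C\Phi(g)$.

Let $\omega=(\omega_0,\omega_1)$ be the unit vector in the direction of the frequency dual to $(t,m)$. An operator ${\mathcal T}$ with symbol $\omega_0^2$, $\omega_1^2$, or $\omega_0\omega_1$ is bounded on $L^p(\R^2)$ for $1<p<\infty$ and is of weak type $(1,1)$ \cite[Chapter II]{Ste70}. We apply the $L^2$ bound to $g1_{\{|g|\le1\}}$ and the weak $(1,1)$ bound to $g1_{\{|g|>1\}}$, and we obtain
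\begin{equation}\label{3.CZ}
 \iint\min\{1,|{\mathcal T}g|^2\}\le C\Phi(g).
\end{equation}

\begin{proposition}[Effective viscosity]\label{prop.visc}
For every compact set $Q\subset G\times(0,T)$,
$$
 \sup_{|h|\le\eps}\big(\|\delta_h\tau\|^2_{L^2(Q)}+\|\delta_hv\|^2_{L^2(Q)}\big)\le C\eps.
$$
\end{proposition}

\begin{proof}
The function $a$ is a convex combination of the $\sigma_j$. By (A3), every point of $G$ is therefore interior to a compact interval $I\subset G$ on which $|\sigma_i-a|\ge c_0$ for one fixed index $i$. Let $0\le\chi\le1$ be smooth and compactly supported in the interior of $I\times(0,T)$. For $|h|\le\eps$, set
$$
 A=\delta_h(\chi\tau),\quad B=\delta_h(\chi aP),\quad V=\delta_h(\chi v),\quad
 \F=\sup_{|h|\le\eps}\big(\|A\|_2^2+\|B\|_2^2+\|V\|_2^2\big),
$$
with norms and scalar products taken over $\R^2$. It suffices to prove that $\F\le C\eps$. Note that $\F<\infty$ and that $A$ and $B$ are uniformly bounded. By Lemma \ref{lem.energy}, Proposition \ref{prop.frozen}, and \eqref{3.R},
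\begin{equation}\label{3.small}
 \Phi\big((|y|+U+U^2+|R|)1_{I\times(0,T)}\big)\le C\eps.
\end{equation}

{\em Step 1: The conservation laws.} We multiply \eqref{3.tot} by $\chi$ and apply $\delta_h$. This gives
$$
 \pa_tA=\pa_m(V+g_1),\qquad\pa_tV=-\pa_m(B+g_2),
$$
where $g_1=h(\tau\pa_t\chi-v\pa_m\chi)^{[h]}$ and $g_2=\delta_h(\chi R)-h(v\pa_t\chi+\Pi\pa_m\chi)^{[h]}$. Thus $\|g_1\|_2+\Phi(g_2)\le C\eps$. For fixed $\eps$, all these functions are bounded and compactly supported, and their Fourier transforms satisfy
\begin{equation}\label{3.four}
 \omega_0\widehat A=\omega_1(\widehat V+\widehat g_1),\qquad\omega_0\widehat V=-\omega_1(\widehat B+\widehat g_2).
\end{equation}
Plancherel's identity yields $(V+g_1,V)=-(A,B+g_2)$. Since $A$ is bounded, $|(A,g_2)|\le\|A\|_2^2+C\Phi(g_2)$. Hence $\|V\|_2^2\le C(\|A\|_2^2+\|B\|_2^2+\eps)$.

Moreover, $A=\chi\delta_h\tau+O(\eps)$ and $B=\chi a\delta_hP+O(\eps)$, and $P'(\tau)$ lies between two negative constants. Therefore $\|A\|_2^2+\|B\|_2^2\le-C(A,B)+C\eps^2$, and we arrive at
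\begin{equation}\label{3.F1}
 \F\le C\sup_{|h|\le\eps}|(A,B)|+C\eps.
\end{equation}

{\em Step 2: An equation for the pressure gradient.} Let $\Lambda=\eps+\sqrt{\eps\F}$. We claim that
\begin{equation}\label{3.grad}
 \pa_m(\chi aP)=\pa_tg_3+\pa_mg_4+\frac{g_5}\eps,\qquad\Phi(g_3)+\Phi(g_4)+\Phi(g_5)\le C\Lambda.
\end{equation}
The average $v^\sharp=v^{[\eps]}$ is Lipschitz continuous, with $\eps\pa_mv^\sharp=\delta_\eps v$ and $\eps\pa_tv^\sharp=-\delta_\eps\Pi$. Since $\pa_ty_i+\pa_mJ_i=0$,
$$
 \pa_t(y_iv^\sharp)+\pa_m(J_iv^\sharp)=\eps^{-1}(J_i\delta_\eps v-y_i\delta_\eps\Pi).
$$
In the momentum balance $\pa_t(Y_iv_i)+\pa_m(J_iv_i+p_i)=f_i$, we write
\begin{align*}
 Y_iv_i&=Y_i^0v+y_iv^\sharp+\Gamma_1,&\Gamma_1&=y_i(v-v^\sharp)+Y_iu_i,\\
 J_iv_i+p_i&=Y_i^0\sigma_iP+J_iv^\sharp+\Gamma_2,&\Gamma_2&=J_i(v-v^\sharp)+J_iu_i+p_i-Y_i^0\sigma_iP,
\end{align*}
and we eliminate $\pa_tv$ by \eqref{3.tot}. The result is
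\begin{align*}
 Y_i^0\Big(\frac{\sigma_i}a-1\Big)\pa_m(aP)&=-\pa_t\Gamma_1-\pa_m\Gamma_2+Y_i^0\pa_mR-aP\,\pa_m\Big(\frac{Y_i^0\sigma_i}a\Big)\\
 &\quad+\eps^{-1}\big(\eps f_i+y_i\delta_\eps\Pi-J_i\delta_\eps v\big).
\end{align*}
We multiply by the Lipschitz function $\lambda=\chi a/(Y_i^0(\sigma_i-a))$, which satisfies $|\lambda|\le C\chi$. This gives the equation in \eqref{3.grad} with
$$
 g_3=-\lambda\Gamma_1,\qquad g_4=\lambda(Y_i^0R-\Gamma_2),\qquad g_5=\lambda(\eps f_i+y_i\delta_\eps\Pi-J_i\delta_\eps v)+\eps g_6.
$$
Here $|g_6|\le C(1+|R|+|\Gamma_1|+|\Gamma_2|)1_{\supp\chi}$ is bounded in $L^1$. By the definition of $\F$,
$$
 \|\chi(v-v^\sharp)\|_2+\|\chi\delta_\eps v\|_2+\|\chi\delta_\eps(aP)\|_2\le C(\sqrt\F+\eps).
$$
The products of these three functions with $y_i$ or $J_i$ thus have $L^1$ norm at most $C\Lambda$. All remaining terms are covered by \eqref{3.small}, including $\lambda y_i\delta_\eps R$, because $|y_i|\le1$. This proves \eqref{3.grad}.

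{\em Step 3: Conclusion.} Define $W_1$ and $W_2$ by $\widehat W_1=\omega_1^2\widehat B$ and $\widehat W_2=\omega_0^2\widehat A$. Then
\begin{equation}\label{3.AB}
 (A,B)=(A,W_1)+(W_2,B).
\end{equation}
Applying $\delta_h$ to \eqref{3.grad}, we find that $\pa_mB=\pa_tg_7+\pa_mg_8$, where $g_7=\delta_hg_3$ and $g_8=\delta_hg_4+(h/\eps)g_5^{[h]}$. Together with \eqref{3.four}, this shows that
$$
 \widehat W_1=\omega_0\omega_1\widehat g_7+\omega_1^2\widehat g_8,\qquad
 \widehat W_2=-\widehat W_1+\omega_0\omega_1\widehat g_1-\omega_1^2\widehat g_2.
$$
By \eqref{3.CZ}, $\iint\min\{1,W_l^2\}\le C\Lambda$ for $l=1,2$. On the other hand, the definition of $W_l$ and the boundedness of $A$ and $B$ imply that $\|W_l\|_4^4\le C(\|A\|_4^4+\|B\|_4^4)\le C\F$. The Cauchy-Schwarz inequality on the set $\{|W_l|>1\}$ then gives $\|W_l\|_2^2\le C(\Lambda+\sqrt{\Lambda\F})$. We insert this bound into \eqref{3.AB} and \eqref{3.F1}:
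$$
 \F\le C\F^{1/2}\big(\Lambda+\sqrt{\Lambda\F}\big)^{1/2}+C\eps.
$$
If $\F\ge\eps$, then $\Lambda\le2\sqrt{\eps\F}$, and division by $\F$ yields $1\le C(\eps/\F)^{1/8}$. Hence $\F\le C\eps$ in any case.
\end{proof}

\section{Justification of the high-friction limit}\label{sec.limit}

\subsection{Compactness}

Let $\tau_-=1/K$, $\tau_+=1/\kappa$, $\Sigma=[\tau_-,\tau_+]\times\R$, and $c(\tau)=(-P'(\tau))^{1/2}$. Note that $c'<0$. An {\em entropy pair} is a smooth solution $(\eta,q)(\tau,z)$ on $\Sigma$ to
$$
 q_z=-\eta_\tau,\qquad q_\tau=-c^2\eta_z.
$$
We write $\langle g\rangle=\int gd\nu$ for a measure $\nu$ on $\Sigma$. The second step of the next proof is DiPerna's argument \cite{DiP83}. The first step is needed because the velocities are not uniformly bounded; a related step for $\gamma$-law gases appears in \cite{ChPe10}.

\begin{lemma}[Reduction of the Young measure]\label{lem.young}
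Let $\nu$ be a probability measure on $\Sigma$ such that
\begin{equation}\label{4.tartar}
 \langle\eta^1q^2-\eta^2q^1\rangle=\langle\eta^1\rangle\langle q^2\rangle-\langle\eta^2\rangle\langle q^1\rangle
\end{equation}
for all compactly supported entropy pairs. Then $\nu$ is a Dirac measure.
\end{lemma}

\begin{proof}
In terms of $\alpha=c\eta-q$ and $\beta=c\eta+q$, the entropy equations read
$$
 (\pa_\tau-c\pa_z)\alpha=(\pa_\tau+c\pa_z)\beta=\frac{c'}{2c}(\alpha+\beta).
$$
We solve them for decreasing $\tau$, with arbitrary smooth data at $\tau=\tau_+$. By integration along characteristics, the speed of propagation is finite and $\sup_\Sigma(|\alpha|+|\beta|)$ is bounded by a multiple of the supremum of the data. Since $c'<0$, nonnegative data give nonnegative solutions, which are nondecreasing along their characteristics as $\tau$ decreases. We draw two conclusions.
\begin{enumerate}[label=(\roman*)]
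\item For each point of $\Sigma$, there is a pair with $\eta\ge0$ and $\eta>0$ at this point, supported within a fixed distance from it.
\item By cutting off its data, any pair can be made compactly supported without being changed on a given compact set. For a bounded pair, these modifications are uniformly bounded.
\end{enumerate}

{\em Step 1: The support of $\nu$ is bounded.} Suppose that it is not. Given two compactly supported pairs, (i) provides a third pair $(\eta^0,q^0)$ with $\langle\eta^0\rangle>0$ whose support is disjoint from theirs. By \eqref{4.tartar}, both vectors $(\langle\eta^l\rangle,\langle q^l\rangle)$, $l=1,2$, are multiples of $(\langle\eta^0\rangle,\langle q^0\rangle)$. Hence $\langle\eta^1q^2-\eta^2q^1\rangle=0$. By (ii) and dominated convergence, this extends to all bounded pairs.

Let $f''=-k^2c^2f$ with $f(\tau_-)=f'(\tau_-)=1$, where $k>0$ is so small that $f,f'>0$ on $[\tau_-,\tau_+]$. The bounded pairs
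$$
 (\eta^1,q^1)=\big(f\cos kz,\,-k^{-1}f'\sin kz\big),\qquad(\eta^2,q^2)=\big(f\sin kz,\,k^{-1}f'\cos kz\big)
$$
satisfy $\eta^1q^2-\eta^2q^1=ff'/k>0$, a contradiction.

{\em Step 2: The support is a point.} By Step 1 and (ii), relation \eqref{4.tartar} holds for all pairs. For large $|k|$, the Riccati equation $g_k'+g_k^2=k^2c^2$ has a solution $g_k=kc+b+j$ with $b=-c'/(2c)$ and $j=O(1/|k|)$. Indeed, $j$ has to solve $j'+2(kc+b)j+j^2=-b'-b^2$, and we prescribe $j=0$ at $\tau_-$ if $k>0$ and at $\tau_+$ if $k<0$. Then
$$
 \eta_k=\exp\Big(kz+\int_{\tau_-}^\tau g_k\Big),\qquad q_k=-\frac{g_k}k\eta_k
$$
is an entropy pair. With $w=z+\int_{\tau_-}^\tau c$, it satisfies
\begin{equation}\label{4.lax}
 c_0e^{kw}\le\eta_k\le Ce^{kw},\qquad c\eta_k+q_k=\Big(\frac{c'}{2ck}+O(k^{-2})\Big)\eta_k.
\end{equation}
Suppose that the minimum $w_-$ and the maximum $w_+$ of $w$ on $\supp\nu$ differ. Along a sequence $k\to\infty$, the probability measures $\eta_{\pm k}\nu/\langle\eta_{\pm k}\rangle$ converge weakly to probability measures $\mu_\pm$ supported in $\{w=w_\pm\}$. We apply \eqref{4.tartar} to an arbitrary pair $(\eta,q)$ and $(\eta_{\pm k},q_{\pm k})$, divide by $\langle\eta_{\pm k}\rangle$, and pass to the limit:
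$$
 \int(c\eta+q)d\mu_\pm=\langle\eta\rangle\int c\,d\mu_\pm+\langle q\rangle.
$$
For the pairs with indices $k$ and $-k$, the left-hand side of \eqref{4.tartar} is bounded, while $\langle\eta_k\rangle\langle\eta_{-k}\rangle\to\infty$. This forces $\int c\,d\mu_+=\int c\,d\mu_-$. Therefore $\int(c\eta+q)d\mu_+=\int(c\eta+q)d\mu_-$ for every pair. For $\eta=\eta_k$, \eqref{4.lax} and $c'<0$ then give $e^{kw_+}\le Ce^{kw_-}$ for all large $k$, which is impossible.

Thus $w$ is constant on $\supp\nu$. By the symmetry $(z,q)\mapsto(-z,-q)$, so is $-z+\int_{\tau_-}^\tau c$. These two functions determine $(\tau,z)$.
\end{proof}

\begin{proposition}[Compactness]\label{prop.comp}
Every sequence $\eps\to0$ has a subsequence along which $(\tau^\eps,v^\eps)$ converges locally in measure on $\R\times(0,T)$.
\end{proposition}

\begin{proof}
Since $G$ has full measure, it suffices to work on rectangles compactly contained in $G\times(0,T)$. All norms below refer to such rectangles. We denote by $\widetilde g$ the convolution of $g$ with a standard mollifier of radius $\eps$ in $(m,t)$, and we estimate the commutators in the manner of \cite{CET94}.

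{\em Step 1: Mollification.} By Proposition \ref{prop.visc}, $\|\tau-\tau^{[\eps]}\|_2\le C\sqrt\eps$, and $\eps\pa_t\tau^{[\eps]}=\delta_\eps v$ obeys the same bound. Hence all increments of $\tau$ in space and time of length at most $\eps$ are $O(\sqrt\eps)$ in $L^2$. Since $\pa_m\widetilde v=\pa_t\widetilde\tau$ and $\tau$ is bounded, we infer that
\begin{equation}\label{4.grad}
 \|\pa_m\widetilde\tau\|_2+\|\pa_m\widetilde v\|_2\le C\eps^{-1/2},\qquad
 \|\pa_m\widetilde\tau\|_\infty+\|\pa_m\widetilde v\|_\infty\le C\eps^{-1}.
\end{equation}
Moreover, $\tau-\widetilde\tau\to0$ in $L^2$. The functions $v-v^{[\eps]}$, $\eps\pa_mv^{[\eps]}=\delta_\eps v$, and $\eps\pa_tv^{[\eps]}=-\delta_\eps\Pi$ tend to zero in $L^1$, so $v-\widetilde v\to0$ in $L^1$.

Mollifying \eqref{3.tot}, we obtain
$$
 \pa_t\widetilde\tau-\pa_m\widetilde v=0,\qquad\pa_t\widetilde v+\pa_m\big(aP(\widetilde\tau)\big)=-\pa_mS,\qquad S=\widetilde\Pi-aP(\widetilde\tau).
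$$
By \eqref{3.R}, the Lipschitz continuity of $a$, and Taylor's formula, $|S|\le C(S_1+S_2)$ with
$$
 S_1=\eps+\widetilde{|y|},\qquad S_2=\widetilde{U^2}+\big(\widetilde{\tau^2}-\widetilde\tau^2\big).
$$
The variance in $S_2$ is bounded by the mean square of the increments of $\tau$. Thus $\|S_1\|_2\le C\sqrt\eps$ and $\|S_2\|_1\le C\eps$. The mollifier has $L^2$ norm $C/\eps$, so that also $\|S_2\|_2\le C$. It follows that $S$ is bounded in $L^2$ and tends to zero in $L^{3/2}$. In view of \eqref{4.grad},
\begin{equation}\label{4.S}
 \big\|S(|\pa_m\widetilde\tau|+|\pa_m\widetilde v|)\big\|_1\le C.
\end{equation}

{\em Step 2: Entropy production.} Let $(\eta,q)$ be a compactly supported entropy pair, evaluated at $(\widetilde\tau,\widetilde z)$ with $\widetilde z=\widetilde v/\sqrt a$. The chain rule and the entropy equations give
\begin{equation}\label{4.prod}
 \pa_t\eta+\pa_m(\sqrt a\,q)=-\pa_m\Big(\frac{S\eta_z}{\sqrt a}\Big)+S\,\pa_m\Big(\frac{\eta_z}{\sqrt a}\Big)+O\big(1+|\widetilde v|\big),
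\end{equation}
where the last term collects the contributions of $\pa_ma$. The first term on the right-hand side tends to zero in $W^{-1,3/2}$. Since $|\pa_m(\eta_z/\sqrt a)|\le C(|\pa_m\widetilde\tau|+|\pa_m\widetilde v|+|\widetilde v|+1)$, the other terms are bounded in $L^1$ by \eqref{4.S}, hence precompact in $W^{-1,3/2}$. The left-hand side is bounded in $W^{-1,\infty}$. By interpolation (Murat's lemma), it is precompact in $H^{-1}_{\rm loc}$.

Along a subsequence, $(\widetilde\tau,\widetilde z)$ generates a Young measure $\nu_{m,t}$, which consists of probability measures because of the $L^2$ bound. The div-curl lemma \cite{Tar79} states that the scalar product of two vector fields converging weakly in $L^2$ converges in distributions to the product of the limits if the divergence of the first and the curl of the second are precompact in $H^{-1}_{\rm loc}$. Applied to $(\eta^1,\sqrt a\,q^1)$ and $(\sqrt a\,q^2,-\eta^2)$, it gives \eqref{4.tartar} for $\nu_{m,t}$ at a.e.\ $(m,t)$. The exceptional set can be chosen independently of the pairs, since these form a separable set in the uniform norm. By Lemma \ref{lem.young}, $\nu_{m,t}$ is a Dirac measure. Thus $(\widetilde\tau,\widetilde v)$ converges in measure, and so does $(\tau,v)$.
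\end{proof}

\subsection{Convergence to an entropy solution}

We state the main result in Eulerian coordinates.

\begin{theorem}[High-friction limit with shocks]\label{thm.main}
Let $\gamma\ge1$, $T>0$, and let (N) hold. Let $(\rho_i^\eps,v_i^\eps)$ be entropy solutions to \eqref{1.mass}-\eqref{1.mom} satisfying (A1)-(A3). Then every sequence $\eps\to0$ has a subsequence such that, for $i=1,\ldots,n$,
$$
 \rho_i^\eps\to\bar\rho_i,\qquad v^\eps\to\bar v,\qquad\sqrt{\rho_i^\eps}\,(v_i^\eps-\bar v)\to0\qquad\mbox{strongly in }L^2_{\rm loc}(\R\times[0,T]).
$$
The densities $\bar\rho_i$ are bounded and bounded away from zero, and $\bar v\in L^p_{\rm loc}(\R\times[0,T))$ for all $p<\infty$. The limit is a weak solution to \eqref{1.lim} with initial densities $\rho_i^0$ and initial momentum $\sum_i\rho_i^0v_i^0$. It satisfies the entropy inequality
\begin{equation}\label{4.ent}
 \int_0^T\!\!\int_\R\big(\bar E\pa_t\phi+(\bar E+\bar p)\bar v\pa_x\phi\big)dxdt+\int_\R E^0\phi(x,0)dx\ge0
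\end{equation}
for all $0\le\phi\in C_0^\infty(\R\times[0,T))$, where
$$
 \bar E=\frac12\bar\rho\bar v^2+\sum_ih_i(\bar\rho_i),\qquad E^0=\sum_i\Big(\frac12\rho_i^0(v_i^0)^2+h_i(\rho_i^0)\Big).
$$
\end{theorem}

\begin{proof}
{\em Step 1: Strong convergence in Lagrangian coordinates.} By Propositions \ref{prop.frozen} and \ref{prop.comp}, we may assume that $(Y,\tau,v)\to(Y^0,\bar\tau,\bar v)$ a.e. We set $\bar\rho_i=Y_i^0/\bar\tau$ and $\bar p=aP(\bar\tau)=\sum_ip_i(\bar\rho_i)$. Lemma \ref{lem.energy} shows that $v\to\bar v$ and $\Pi\to\bar p$ in $L^1_{\rm loc}$. Hence
\begin{equation}\label{4.psys}
 \pa_t\bar\tau-\pa_m\bar v=0,\qquad\pa_t\bar v+\pa_m\bar p=0.
\end{equation}
The positions $X$ are uniformly Lipschitz in $m$, $\pa_tX$ is bounded in $L^\infty(0,T;L^2_{\rm loc})$, and $X(0,0)=0$. They therefore converge locally uniformly to a function $\bar X$ with $\pa_m\bar X=\bar\tau$ and $\pa_t\bar X=\bar v$. For $\chi\in C_0^\infty(\R\times(0,T))$, the test function $\chi X$ in the second equation of \eqref{3.tot} gives
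$$
 \iint\chi(v^2+\tau\Pi)=-\iint X(v\pa_t\chi+\Pi\pa_m\chi).
$$
The limit satisfies the same identity, since $\chi\bar X\in H^1$ is admissible in \eqref{4.psys}. All terms except possibly $\iint\chi v^2$ converge to their counterparts, hence so does this one. With Lemma \ref{lem.energy}, we conclude that $v\to\bar v$ in $L^2_{\rm loc}(\R\times[0,T])$.

{\em Step 2: Eulerian coordinates.} The maps $X(\cdot,t)$ are uniformly bi-Lipschitz, and they and their inverses converge locally uniformly. Composition with them preserves strong convergence in $L^2_{\rm loc}$, as is seen by approximating the limit by continuous functions. We define the Eulerian limit through $x=\bar X(m,t)$. The asserted convergences follow from Step 1 and $U\to0$. They allow us to pass to the limit in \eqref{1.mass} and in the sum of \eqref{1.mom} over $i$, which gives \eqref{1.lim} with the stated data. In the same way, the Lagrangian initial data converge strongly, and \eqref{4.psys} holds with bounded initial values $(\tau^0,v^0)$.

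On $\R\times(-\infty,T)$, the function $W=(\bar v-v^0)1_{\{t>0\}}$ satisfies
$$
 \pa_tW=-\pa_m(\bar p1_{\{t>0\}}),\qquad\pa_mW=\pa_t\big((\bar\tau-\tau^0)1_{\{t>0\}}\big)-\pa_m(v^01_{\{t>0\}}).
$$
Thus $(\pa_t^2+\pa_m^2)W$ is a sum of second derivatives of bounded functions. Locally, $W$ is then the sum of a harmonic function and of operators ${\mathcal T}$ applied to bounded functions with compact support. This shows that $\bar v\in L^p_{\rm loc}(\R\times[0,T))$ for all $p<\infty$.

{\em Step 3: The entropy inequality.} We have no uniform bound for the cubic energy fluxes, so we avoid them by letting the test function move with each species. Let $0\le\varphi\in C_0^\infty(\R\times[0,T))$, and assume first that $\pa_m\varphi$ has compact support in $G\times[0,T)$. We use $\varphi(N_i,t)$ in \eqref{3.L3} and sum over $i$:
$$
 \sum_i\iint\big(e_i(\pa_t\varphi)(N_i,t)+p_iv_ir_i(\pa_m\varphi)(N_i,t)+f_iv_i\varphi(N_i,t)\big)+\sum_i\int\big(e_i\varphi(N_i,0)\big)\big|_{t=0}\ge0.
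$$
We know that $\sum_if_iv_i\varphi(m,t)\le0$. The difference $\varphi(N_i,t)-\varphi(m,t)$ is $O(d)$ and vanishes unless $m\in I$, where $I\subset G$ is a fixed finite union of compact intervals. Since $|f_iv_i|\le C\eps^{-1}U(|v|+U)$, Lemma \ref{lem.energy} and Proposition \ref{prop.frozen} yield
$$
 \sum_i\iint f_iv_i\varphi(N_i,t)\le\frac C\eps\|U\|_{L^2(I\times(0,T))}\Big(\int_0^T\|d\|^2_{L^\infty(I)}dt\Big)^{1/2}\le C\eps^{1/12}.
$$
Furthermore, $N_i\to m$ locally uniformly, $r_i\to1$ in $L^2(I\times(0,T))$, $\sum_ip_iv_i\to\bar p\bar v$ in $L^2_{\rm loc}$, and each $e_i$ converges in $L^1_{\rm loc}$, with $\sum_ie_i\to\bar\tau\bar E$. Consequently,
\begin{equation}\label{4.entL}
 \iint\big(\bar\tau\bar E\,\pa_t\varphi+\bar p\bar v\,\pa_m\varphi\big)+\int\tau^0E^0\varphi(m,0)\ge0.
\end{equation}

To remove the restriction on $\varphi$, choose $\theta_l\in C_0^\infty(G)$ with $0\le\theta_l\le1$ and $\theta_l\to1$ a.e. For large $l$, the functions $\varphi(\int_0^m\theta_l,t)$ are supported in a fixed compact set and satisfy the restriction. Their first derivatives converge boundedly a.e.\ to those of $\varphi$, so \eqref{4.entL} holds for $\varphi$. Since $\bar E\in L^{3/2}_{\rm loc}$, it extends by mollification to nonnegative compactly supported functions in $W^{1,3}$. In particular, it holds for $\varphi(m,t)=\phi(\bar X(m,t),t)$, for which $\pa_t\varphi=\pa_t\phi+\bar v\pa_x\phi$ and $\pa_m\varphi=\bar\tau\pa_x\phi$. As $dx=\bar\tau dm$, this is \eqref{4.ent}.
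\end{proof}

\begin{remark}\rm
The solutions of Lemma \ref{lem.profile} satisfy (A1)-(A3) and converge to a stationary shock. For them, $\|y\|_{L^2}$, $\|U\|_{L^2}$, and $\|\delta_\eps v\|_{L^2}$ are exactly of order $\sqrt\eps$. Hence the $L^2$ rates in Lemma \ref{lem.energy} and in Propositions \ref{prop.frozen} and \ref{prop.visc} cannot be improved.

If all $\sigma_i$ are equal to a constant and $Y^0$ is constant, every entropy solution $(\rho,v)$ to the Euler equations of a single gas gives a solution $(Y_i^0\rho,v)$ to \eqref{1.mass}-\eqref{1.mom} for all $\eps$. The friction then vanishes identically and cannot produce compactness. This explains the last condition in (A3).
\end{remark}

\begin{remark}\rm
Passing to the limit in \eqref{4.prod} shows that the limit has more structure than \eqref{4.ent}. For every compactly supported entropy pair, evaluated at $(\bar\tau,\bar v/\sqrt a)$, the distribution $\pa_t\eta+\pa_m(\sqrt a\,q)$ is a locally finite measure on $G\times(0,T)$. We do not prove that the limit is unique, which is why the theorem is stated for subsequences; see \cite{CKV22,Tal26} for related uniqueness and trace results for $2\times2$ systems. We also leave open the derivation of (A2) from the data, the case of different exponents $\gamma_i$, and the inclusion of capillarity.
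\end{remark}

\end{document}
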